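\documentclass{amsart}
\usepackage{amssymb,mathrsfs,amsmath,amsthm,bm}
\usepackage[centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Exact}{\operatorname{Exact}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\load}{\operatorname{Load}}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bta}{{\bm\theta}}
\newcommand{\ve}{\varepsilon}

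\begin{document}
\title{Exactly approximable matrices without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 28A78}
\keywords{Exact approximation, Duffin--Schaeffer theorem, inhomogeneous approximation, Hausdorff measure}

\begin{abstract}
We develop the metric theory of exact approximation for arbitrary approximation functions. Let $\Psi:\Z^n\setminus\{\mathbf0\}\to[0,\infty)$ and $\bta\in\R^m$, and suppose that the $m\times n$ matrices which are $\Psi$-approximable with shift $\bta$ form a Lebesgue null set. If $m\ge2$ or $\bta$ is rational, we prove that the exactly approximable matrices have the same Hausdorff measure as the approximable ones, for every gauge. In particular, the Hausdorff measure forms of the Duffin--Schaeffer and Catlin theorems hold for exact approximation. If $m=1$, the equality fails for every irrational shift. For all $m$, $n$ and $\bta$, we show that
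\[
\dim_H\Exact_{m,n}(\Psi,\bta)=m(n-1)+\sigma,\qquad
\sigma=\inf\Big\{s>0:\sum_{\bq}|\bq|^m\big(\Psi(\bq)/|\bq|\big)^s<\infty\Big\},
\]
whenever $0<\sigma<m$. Restricted denominators and multiplicative approximation are treated as applications.
\end{abstract}
\maketitle

\section{Introduction}

The theorems of Khintchine and Jarn\'ik measure the set of real numbers that can be approximated by rationals at a given rate. Both assume that the rate is monotonic. We ask what remains true without this assumption when the rate has to be attained exactly.

Let $\T=\R/\Z$. We write $|\cdot|$ for the sup norm and $\|\cdot\|$ for the corresponding distance to the integer lattice. Given any $\Psi:\Z^n\setminus\{\mathbf0\}\to[0,\infty)$ and $\bta\in\R^m$, put
\[
W_{m,n}(\Psi,\bta)=\big\{A\in\Mat_{m,n}(\T):\|A\bq-\bta\|<\Psi(\bq)\text{ for infinitely many }\bq\big\}.
\]
Duffin and Schaeffer \cite{DS} showed that Khintchine's theorem is false for general $\Psi$. Their conjecture for reduced fractions, and Catlin's for all fractions, were proved by Koukoulopoulos and Maynard \cite{KM}. The Hausdorff measure versions follow from the mass transference principle of Beresnevich and Velani \cite{BV1}. See Ram\'irez \cite{Ra} for linear forms, Beresnevich, Hauke and Velani \cite{BHV} for rational shifts, and Allen, Hauke-Treuer and Ram\'irez \cite{AHR} for irrational shifts with $m\ge2$. Dimension formulae without monotonicity are given by Rynne \cite{Ry} and Yu \cite{Yu}.

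We are concerned with the following subset, first considered by Jarn\'ik \cite{Ja}.

\begin{definition}
The set of \emph{exactly $(\Psi,\bta)$-approximable} matrices is
\[
\Exact_{m,n}(\Psi,\bta)=W_{m,n}(\Psi,\bta)\setminus\bigcup_{0<c<1}W_{m,n}(c\Psi,\bta).
\]
\end{definition}

Earlier work concerns $\Psi(\bq)=\psi(|\bq|)$ with $\psi$ non-increasing. For $\bta=\mathbf0$, the dimension was found by Bugeaud \cite{Bu} and Bugeaud and Moreira \cite{BM} when $m=n=1$, and by Bandi and de Saxc\'e \cite{BS} when $n=1$. Bandi, Ghosh and Nandi \cite{BGN} treated well-distributed systems of points, and Tan, Tian, Wang and Wu \cite{TTWW} computed Hausdorff measures in a framework of this kind. Recently He, Li and Wang \cite{HLW} proved, for all $m$, $n$ and $\bta$, that
\begin{equation}\label{eq:HLW}
\dim_H\Exact_{m,n}(\Psi,\bta)=m(n-1)+\frac{m+n}{1+\tau_\psi}
\quad\text{if}\quad\tau_\psi:=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}>\frac nm.
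\end{equation}

Two difficulties arise once monotonicity is dropped.
\begin{enumerate}
\item \emph{The denominators cannot be chosen.} The proof of \eqref{eq:HLW} uses prime denominators at scales where $\psi$ is regular. A general $\Psi$ may be supported on a sparse set of highly composite integers.
\item \emph{Bounded overlap is not enough.} Quasi-independence up to a constant gives a lower bound for a limsup set. An exact point, however, lies in thin shells at the boundaries of the approximating neighborhoods, and a bounded amount of overlap can cover these shells.
\end{enumerate}

\begin{remark}
Here is the idea of the proof. Enlarge all the neighborhoods according to a truncated gauge, so that their total volume is a small constant. We show that they become pairwise disjoint after an arbitrarily small proportion is discarded. For rational points on the line, this rests on the bilinear estimate behind the Koukoulopoulos--Maynard theorem. We then regard the members of a hypothetical cover of the exact set as further obstacles, and construct an exact point that avoids them.

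Two devices come from \cite{HLW}: keeping the total volume of the remaining obstacles small inside each cube, and averaging over fibers when $n\ge2$. Enlargement by a gauge comes from \cite{BV1}.
\end{remark}

A \emph{gauge} is a continuous non-decreasing function $f$ on $[0,\infty)$ which vanishes only at $0$ and for which $f(t)/t^m$ is non-increasing. We always write $F(t)=t^{m(n-1)}f(t)$. Let $\mathcal P$ contain one vector from each pair $\pm\be$ of primitive vectors of $\Z^n$. With $\sup\emptyset=0$, define
\begin{equation}\label{eq:radius}
r(\be,y)=\sup\Big\{\frac{\Psi(k\be)}{|k|}:k\in\Z\setminus\{0\},\ ky=\bta\text{ in }\T^m\Big\},\qquad
\Sigma_f=\sum_{\be\in\mathcal P}\sum_{y\in\T^m}|\be|^mf\Big(\frac{r(\be,y)}{|\be|}\Big).
\end{equation}
This series counts each resonant set $\{A:A\be=y\}$ once. If $\bta\notin\Q^m$, it equals $\sum_\bq|\bq|^mf(\Psi(\bq)/|\bq|)$. If $m=n=1$, $\theta=0$ and $\Psi$ is even, it is Catlin's series $\sum_{q\ge1}\varphi(q)f(\sup_{k\ge1}\Psi(kq)/(kq))$.

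Our main result determines the dimensions and shifts for which exactness never costs Hausdorff measure.

\begin{theorem}\label{t:main}
Let $m,n\ge1$ and $\bta\in\R^m$.
\begin{enumerate}
\item[(I)] Suppose that $m\ge2$ or $\bta\in\Q^m$. If $W_{m,n}(\Psi,\bta)$ is Lebesgue null, then for every gauge $f$,
\[
\cH^F(\Exact_{m,n}(\Psi,\bta))=\cH^F(W_{m,n}(\Psi,\bta))=
\begin{cases}0,&\Sigma_f<\infty,\\ \infty,&\Sigma_f=\infty.\end{cases}
\]
\item[(II)] Suppose that $m=1$ and $\theta\notin\Q$. There are an even function $\Psi$ with $\sum_\bq\Psi(\bq)<\infty$ and a gauge $f$ such that
\[
\cH^F(\Exact_{1,n}(\Psi,\theta))=0,\qquad\cH^F(W_{1,n}(\Psi,\theta))=\infty.
\]
\end{enumerate}
\end{theorem}

The nullity hypothesis in (I) is necessary. By Cassels' scaling lemma (see \cite{BV3}) the exact set is always null, so otherwise the two measures differ for $f(t)=t^m$.

The same proof gives the Duffin--Schaeffer theorem for exact approximation.

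\begin{theorem}\label{t:DS}
For $\psi:\N\to[0,\infty)$, let $W'(\psi)$ be the set of $x\in[0,1]$ with $|qx-p|<\psi(q)$ for infinitely many coprime pairs $(p,q)$. Suppose that $W'(\psi)$ is null, that is, $\sum\varphi(q)\psi(q)/q<\infty$. Then for every gauge $f$,
\[
\cH^f\Big(W'(\psi)\setminus\bigcup_{0<c<1}W'(c\psi)\Big)=
\begin{cases}0,&\sum\varphi(q)f(\psi(q)/q)<\infty,\\ \infty,&\sum\varphi(q)f(\psi(q)/q)=\infty.\end{cases}
\]
\end{theorem}

In spite of (II), the dimension formula holds for every shift.

\begin{theorem}\label{t:dim}
Let $m,n\ge1$, $\bta\in\R^m$, and let
$\sigma=\inf\{s>0:\sum_\bq|\bq|^m(\Psi(\bq)/|\bq|)^s<\infty\}$.
If $0<\sigma<m$, then
\[
\dim_H\Exact_{m,n}(\Psi,\bta)=\dim_HW_{m,n}(\Psi,\bta)=m(n-1)+\sigma.
\]
\end{theorem}

For non-increasing $\psi$ with $\tau_\psi<\infty$, this is \eqref{eq:HLW}. The next two consequences use the absence of monotonicity. The first is an exact form of a theorem of Borosh and Fraenkel \cite{BoF}.

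\begin{corollary}\label{c:app}
\begin{enumerate}
\item Let $\mathcal A\subset\N$ be infinite, let $\nu=\inf\{s:\sum_{q\in\mathcal A}q^{-s}<\infty\}$, and let $\Psi(q)=q^{-\tau}\mathbf1_{\mathcal A}(q)$ with $\tau>\nu$. For every $\theta$, the set $\Exact_{1,1}(\Psi,\theta)$ has dimension $(1+\nu)/(1+\tau)$.
\item Let $m\ge2$, $\bta\in\R^m$, and let $\psi$ be non-increasing with $1<\tau_\psi<\infty$. Let $W^\times(\psi)$ be the set of $\mathbf x\in\T^m$ with $\prod_i\|qx_i-\theta_i\|<\psi(q)$ for infinitely many $q\in\N$. Then $W^\times(\psi)\setminus\bigcup_{0<c<1}W^\times(c\psi)$ has dimension $m-1+2/(1+\tau_\psi)$.
\end{enumerate}
\end{corollary}

We do not determine the dimension of the exact set when $m=1$, $\theta\notin\Q$ and $\sigma\ge1$, nor when $W_{m,n}(\Psi,\bta)$ has positive Lebesgue measure. For weighted exact approximation and for Fourier dimension in the monotonic case, see \cite{BF} and \cite{HLW2}. For the failure of the coprime Duffin--Schaeffer conjecture with irrational shifts, see \cite{HL}.

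\subsection{Notation}
Balls $B(x,t)$ are open and taken in the sup norm, and $cB(x,t)=B(x,ct)$. Haar probability measure on any torus is denoted by $\cL$. The number of divisors of $q$ is $d(q)$. The symbols $\ll$ and $O$ have their usual meaning.

\subsection{Organization of the paper}
Section~\ref{s:pre} contains auxiliary results, including a criterion for an exact set to have infinite measure. Sections~\ref{s:I}--\ref{s:Iend} treat Case I, in which $m\ge2$ or $\bta$ is rational. Sections~\ref{s:II}--\ref{s:IIend} treat Case II, in which $m=1$ and $\theta$ is irrational.

\section{Preliminaries}\label{s:pre}

\subsection{Multiples of an irrational shift}
Let $\bta\notin\Q^m$. For each integer $H\ge1$, fix $(v_H,\bu_H)\in\Z\times\Z^m$ minimizing $|v\bta-\bu|$ subject to $1\le v\le2H$. The minimum is positive, so $(v_H,\bu_H)$ is a primitive vector.

\begin{lemma}\label{l:dich}
Let $0<\delta<1/2$ and $\Lambda=\{(h,\bk)\in\Z\times\Z^m:|h|\le2H,\ |h\bta-\bk|\le\delta\}$. Then
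\[
\textup{(i)}\ \ \#\Lambda\le48H\delta\qquad\text{or}\qquad\textup{(ii)}\ \ \Lambda\subset\Z(v_H,\bu_H).
\]
\end{lemma}

\begin{proof}
An element of $\Lambda$ is determined by $h$. Suppose that $\Lambda$ contains two linearly independent vectors. Their ratios $\bk/h$ differ in some coordinate $j$. The planar parallelogram $|h|\le2H$, $|h\theta_j-k|\le\delta$ has area $8H\delta$, and its integer points are not collinear. By Pick's theorem it contains at most $48H\delta$ of them.

Otherwise $\Lambda$ lies on a line through the origin. If $\Lambda\ne\{0\}$, it contains the primitive vector $(v_H,\bu_H)$, and (ii) follows.
\end{proof}

The next observation underlies the shift-reduced fractions of Schmidt \cite{Sch} and of Chow and Technau \cite{CT}.

\begin{lemma}\label{l:cong}
Let $a,b$ be coprime non-zero integers and $\bp,\bp'\in\Z^m$. If $(b-a,a\bp'-b\bp)$ is an integer multiple of $(v,\bu)\in\Z\times\Z^m$, then
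\[
\gcd(v,ab)=1,\qquad v\bp+\bu\equiv\mathbf0\pmod a,\qquad v\bp'+\bu\equiv\mathbf0\pmod b.
\]
\end{lemma}

\begin{proof}
We have $v\mid b-a$ and $a(v\bp'+\bu)=b(v\bp+\bu)$.
\end{proof}

\subsection{A criterion for infinite measure}
Let $B_i=B(x_i,r_i)$, $i\in I$, be a countable family of balls in $\T^m$ with $0<r_i<1/2$ and $\sum r_i^m<\infty$. Its \emph{exact set} is
\[
E=\limsup B_i\setminus\bigcup_{0<c<1}\limsup cB_i.
\]
A \emph{weight} is a function $\pi:I\to[0,1]$ with sum at most $1$. For Borel sets $G,V\subset\T^m$, put
\[
\pi(G)=\sum_{x_i\in G}\pi(i),\qquad\load_\pi(V)=\sum_{i}\pi(i)\frac{\cL(V\cap B_i)}{\cL(B_i)}.
\]
We write $\load^*_\pi(j)$ for $\load_\pi(B_j)$ with the term $i=j$ omitted.

\begin{proposition}\label{p:crit}
Let $\kappa>0$, and let $f$ be a gauge with $f(t)/t^m\to\infty$ as $t\to0$. Suppose that for every $\ve>0$ there are a sequence of weights $\pi_k$, a constant $C$ and a finite set $I_0\subset I$ such that
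\begin{enumerate}
\item $\pi_k(i)\to0$ for each $i$, and $\liminf_k\pi_k(G)\ge\kappa\cL(G)-\ve$ for each open set $G$;
\item $\load_{\pi_k}(B(x,t))\le Cf(t)$ for all $k$, all $x$ and all $t\le1$;
\item $\limsup_k\sum_{j\notin I_0}\load^*_{\pi_k}(j)\le\ve$.
\end{enumerate}
Then $\cH^f(E)=\infty$.
\end{proposition}

\begin{proof}
Suppose not. Then $E$ has arbitrarily fine covers by balls $V_l$, of radii $t_l$, with $\sum f(t_l)$ bounded. Since $f(t)/t^m\to\infty$, we may fix such a cover with $\sum\cL(V_l)<1/2$.

The \emph{obstacles} are the $V_l$ together with all but finitely many of the $B_i$, chosen so that the sum of the measures of all obstacles is less than $1$. Enumerate them, and initially call them all \emph{active}. We construct closed cubes $\T^m=J_0\supset J_1\supset\cdots$, deactivating one ball $B_i$ at each step, so that after step $s$
\begin{equation}\label{eq:good}
\sum_{O\text{ active}}\cL(O\cap J_s)<\cL(J_s).
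\end{equation}

Suppose that $J_{s-1}$ is given, and let $\gamma>0$ be the difference between the two sides of \eqref{eq:good} for it. Put $\beta=2^{-(s+2)m}$ and take the weights belonging to $\ve=\beta\kappa\gamma/20$. By (2) and (3), there is a finite set $\mathcal F$ of active obstacles such that, for all large $k$,
\begin{equation}\label{eq:markov}
\sum_i\pi_k(i)\sum_{\substack{O\text{ active}\\O\notin\mathcal F,\ O\ne B_i}}\frac{\cL(O\cap B_i)}{\cL(B_i)}\le3\ve.
\end{equation}
Here obstacles are distinguished by their indices. Enlarge $\mathcal F$ so that it contains all active obstacles among the first $s$.

The open set $G=\operatorname{int}J_{s-1}\setminus\bigcup_{O\in\mathcal F}\overline O$ has measure at least $\gamma$. Apply (1) to an open set of measure greater than $\gamma/2$ whose closure lies in $G$. Since $r_i\to0$, for large $k$ the active balls $B_i\subset G$ have total weight at least $\kappa\gamma/2-2\ve\ge2\kappa\gamma/5$. On the other hand, the indices for which the inner sum in \eqref{eq:markov} is at least $\beta$ have total weight at most $3\kappa\gamma/20$.

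Hence some active $B_i\subset G$ has inner sum less than $\beta$. Deactivate it and put
\[
J_s=x_i+r_i[1-2^{-s},1-2^{-s-1}]^m\subset B_i.
\]
Since $\cL(J_s)=\beta\cL(B_i)$ and $J_s$ misses the members of $\mathcal F$, \eqref{eq:good} holds.

Let $x\in\bigcap J_s$. An obstacle that is never deactivated belongs to $\mathcal F$ at some step, so it does not contain $x$. The ball deactivated at step $s$ satisfies $(1-2^{-s})r_i\le\|x-x_i\|<r_i$. Thus $x\in E$, although $x$ lies in no $V_l$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:load}
Let $g$ be a gauge, $0<\mu\le2^{-m}$, and $\rho_i=(\mu g(r_i))^{1/m}$. Let $\pi$ be a weight on whose support $\pi(i)=g(r_i)$, $\rho_i\ge2r_i$, and the balls $B(x_i,\rho_i)$ are pairwise disjoint. Then
\[
\load_\pi(B(x,t))\le(4t)^m/\mu+g(t).
\]
\end{lemma}

\begin{proof}
Consider the $i$ in the support for which $B_i$ meets $B(x,t)$. If $\rho_i\le2t$, then $B(x_i,\rho_i)\subset B(x,4t)$, so these indices have total weight at most $(4t)^m/\mu$. If $\rho_i>2t$, then $x\in B(x_i,\rho_i)$. There is at most one such $i$, and it contributes at most $g(r_i)\min\{1,(t/r_i)^m\}\le g(t)$.
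\end{proof}

\subsection{Fibers}
Write $A=(U,z)$, where $z\in\T^m$ is the last column and the entries of $U$ are taken in $[0,1)$. Write $\bq=(\hat\bq,q_n)$, so that $A\bq=U\hat\bq+q_nz$. When $n=1$ there is a single fiber, and all references to $U$ can be ignored. We use three standard facts.

\begin{lemma}\label{l:fiber}
\begin{enumerate}
\item If $\bq,\bq'$ are not parallel, then $A\bq$ and $A\bq'$ are independent and uniformly distributed on $\T^m$.
\item For $0<r\le|\bq|$, the set $\{A:\|A\bq-y\|<r\}$ has a cover by cubes of side $r/|\bq|$ whose $F$-sum is $O(|\bq|^mf(r/|\bq|))$.
\item \textup{(Slicing lemma \cite[Lemma 4]{BV2})} Let $S\subset\T^l\times\T^m$ be Borel. If $\cH^f(\{z:(U,z)\in S\})=\infty$ for a set of $U$ of positive measure, then $S$ has infinite Hausdorff measure for the function $t^lf(t)$.
\end{enumerate}
\end{lemma}

Indeed, (1) holds because $A\mapsto(A\bq,A\bq')$ is a surjective homomorphism. For (2), assume $|q_n|=|\bq|$. Then $O(|\bq|^m)$ cubes suffice above each cube of side $r/|\bq|$ in the variable $U$.

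\section{Preliminaries for Case I: $m\ge2$ or $\bta$ rational}\label{s:I}

\subsection{Separated systems}
Let $\mathscr X$ be a countable family of pairwise disjoint, non-empty, finite subsets of $\T^m$. Given radii $\rho_X\ge0$, put $\rho_y=\rho_X$ for $y\in X$. The \emph{mass} of a set $Y\subset\bigcup\mathscr X$ is $\sum_{y\in Y}\rho_y^m$.

\begin{definition}
We call $\mathscr X$ a \emph{separated system} if it has the following properties.
\begin{itemize}
\item[(E)] The uniform probability measure on $X$ tends weakly to $\cL$ as $X$ leaves the finite subfamilies of $\mathscr X$.
\item[(S)] For every $\ve>0$ there is $\mu>0$ such that, for any radii of total mass $M\le\mu$, one can discard a set of mass at most $\ve M$ so that the remaining balls $B(y,\rho_y)$ are pairwise disjoint.
\end{itemize}
\end{definition}

\subsection{Resonant points}
Fix $\ell\in\N$. For $R\in\ell\N$ and $\bc\in(\Z/\ell\Z)^m$ with $\gcd(\bc,\ell)=1$, let
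\[
X_{R,\bc}=\{\bp/R\in\T^m:\gcd(\bp,R)=1,\ \bp\equiv\bc\bmod\ell\}.
\]
Then
\begin{equation}\label{eq:card}
\#X_{R,\bc}=(R/\ell)^m\prod_{p\mid R,\ p\nmid\ell}(1-p^{-m}).
\end{equation}
Suppose that $\bta$ has order $\ell$ in $\T^m$. Every solution $y$ of an equation $ky=\bta$ with $k\ne0$ lies in one of these sets. For $y\in X_{R,\bc}$, the equation holds precisely when $k=k'R/\ell$ with $k'\in\Z$ and $k'\bc/\ell=\bta$. Thus $r(\be,\cdot)$ is constant on $X_{R,\bc}$.

If $\bta\notin\Q^m$, we use instead
\[
X_q=\{(\bp+\bta)/q\in\T^m:\bp\in\Z^m\},\qquad q\in\Z\setminus\{0\}.
\]
These sets are pairwise disjoint, and $r(\be,\cdot)=\Psi(q\be)/|q|$ on $X_q$.

\subsection{Main proposition}

\begin{proposition}\label{p:sep}
\begin{enumerate}
\item[(a)] For all $m,\ell\ge1$, the sets $X_{R,\bc}$ form a separated system.
\item[(b)] For $m\ge2$ and $\bta\notin\Q^m$, the sets $X_q$ form a separated system.
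\end{enumerate}
\end{proposition}

Property (E) is clear in (b). In (a), M\"obius inversion expresses the indicator of $X_{R,\bc}$ as a sum, with coefficients $\pm1$, of indicators of cosets of distinct subgroups $(h^{-1}\Z/\Z)^m$. Its exponential sum at a frequency $\xi\ne\mathbf0$ is therefore at most $\sum_{h\mid\xi}h^m$ in modulus, while $\#X_{R,\bc}\to\infty$. It remains to prove (S).

\section{Proof of Proposition \ref{p:sep}($a$)}

Give every point of order $R$ the radius $\max_\bc\rho_{X_{R,\bc}}$, or radius $0$ if $\ell\nmid R$. By \eqref{eq:card}, this multiplies the mass by at most $\ell^m$. We may therefore assume $\ell=1$, and write $\rho_R$ for the radii.

From each intersecting pair of balls, discard one of least radius. The discarded mass is at most
\[
\mathcal S=\sum_{\substack{y\ne y'\\\|y-y'\|<\rho_y+\rho_{y'}}}\min\{\rho_y,\rho_{y'}\}^m.
\]
We show that $\mathcal S\ll M^{3/2}$ for $M\le1$. By monotone convergence, we may assume that only finitely many radii are non-zero.

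For two orders $R,R'$, possibly equal, put
\[
w=\gcd(R,R'),\qquad Q=RR'/w,\qquad D=Q\max\{\rho_R,\rho_{R'}\}.
\]
A pair of points of these orders occurring in $\mathcal S$ satisfies $y-y'=\bk/Q$ for an integer vector $\bk$ with $0<|\bk|<2D$. In particular, $D>1/2$.

\medskip
\noindent{\bf Case 1: $m\ge2$.} There are $O(D^m)$ choices of $\bk$, and each comes from at most $w^m$ pairs. The orders $R,R'$ thus contribute $O((R\rho_R)^m(R'\rho_{R'})^m)$. There are at least $R^m/\zeta(2)$ points of order $R$, so $\mathcal S\ll M^2$.

\medskip
\noindent{\bf Case 2: $m=1$.} Let $\lambda_t$ be the sum of $1/p$ over the primes $p\ge t$ dividing $RR'/w^2$. We use the following form of the Koukoulopoulos--Maynard estimate: for $t\ge1$,
\begin{equation}\label{eq:KM}
\sum_{\substack{R,R'\\D\le t,\ \lambda_t\ge1}}\varphi(R)\rho_R\,\varphi(R')\rho_{R'}\ll t^{1/2}e^{-3t/4}M^{3/2}.
\end{equation}
This is the theorem of Hauke-Treuer, Vazquez and Walker \cite[Theorem 1.7]{HVW}, with $\ve=1/4$, $C=1$, both multiplicative functions equal to $\varphi$, and both approximation functions equal to $R\mapsto R\rho_R/t$. It holds for arbitrary finitely supported radii. See also \cite{KMY}.

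We also need the overlap count of Pollington and Vaughan \cite{PV}. We recall its proof, since $R\rho_R$ may be large here. Fix $k$, and count the pairs with $y-y'=k/Q$ one prime at a time. Let $p\mid Q$ and $p^\alpha\|w$.
\begin{itemize}
\item If $p\mid RR'/w^2$, the local count is $0$ when $p\mid k$, and $\varphi(p^\alpha)$ otherwise.
\item If $p\nmid RR'/w^2$, it is $\varphi(p^\alpha)$ when $p\mid k$, and $p^{\alpha-1}(p-2)\le\varphi(p^\alpha)(1-1/p)$ otherwise.
\end{itemize}
The count is therefore at most $\varphi(w)h(k)\prod(1-1/p)$, where the product is over the primes of the second kind. Here $h$ is multiplicative, and its value at a power of $p$ is $0$ for primes of the first kind, $(1-1/p)^{-1}$ for those of the second kind, and $1$ for $p\nmid Q$.

Since $0\le h\le d$, \cite[Theorem 14.2]{Ko} gives
\[
\sum_{k\le2D}h(k)\ll D\exp\Big(\sum_{p\le2D}\frac{h(p)-1}p\Big).
\]
The total number of pairs is thus $O(D\varphi(w)\varphi(Q)Q^{-1}e^{\lambda_{2D}})$. As $\varphi(w)\varphi(Q)=\varphi(R)\varphi(R')$, we obtain
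\[
\mathcal S\ll\sum_{R,R':\,D>1/2}\varphi(R)\rho_R\,\varphi(R')\rho_{R'}\,e^{\lambda_{2D}}.
\]

For each pair $R,R'$, let $j\ge1$ be least such that $2^j\ge2D$ and $\lambda_{2^j}<1$. If $2^{j-1}<2D$, then $\lambda_{2D}\ll1$. Otherwise $j\ge2$, the pair occurs in \eqref{eq:KM} with $t=2^{j-1}$, and $e^{\lambda_{2D}}\ll j$ by Mertens' theorem. Hence
\[
\mathcal S\ll M^2+M^{3/2}\sum_{j\ge2}j2^{j/2}\exp(-3\cdot2^{j-3})\ll M^{3/2}.
\]
This proves (a).\qed

\section{Proof of Proposition \ref{p:sep}($b$)}

Write $\psi_q=|q|\rho_{X_q}$, so that $M=\sum\psi_q^m\le\mu$. We choose in turn a large integer $H_0$, a small $\delta<1/4$ with $\delta<\min_{1\le h\le2H_0}\|h\bta\|$, and a small $\mu$. Balls with the same $q$ are then disjoint.

First discard every point $(\bp+\bta)/q$ for which there is an integer $H>H_0$ with
\begin{equation}\label{eq:special}
H\mid q,\qquad\gcd(v_H,H)=1,\qquad v_H\bp+\bu_H\equiv\mathbf0\pmod H.
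\end{equation}
These points have mass at most $M\sum_{H>H_0}H^{-m}\le M/H_0$.

Now let $q\ne q'$, labelled so that $\psi_q\ge\psi_{q'}>0$. Write $q=aw$ and $q'=bw$ with $w=\gcd(q,q')>0$, and put $H=\max\{|a|,|b|\}$. We have
\[
\frac{\bp+\bta}q-\frac{\bp'+\bta}{q'}=\frac{(b-a)\bta-\bk}{abw},\qquad\bk=a\bp'-b\bp.
\]
If the two balls meet, then for suitable representatives $\bp,\bp'$,
\begin{equation}\label{eq:close}
|(b-a)\bta-\bk|<D:=|b|\psi_q+|a|\psi_{q'}.
\end{equation}
Each $\bk$ comes from $w^m$ pairs of points. Discarding a ball of least radius from each of these pairs costs mass at most
\begin{equation}\label{eq:cost}
\min\Big\{\frac{\psi_q}{|a|},\frac{\psi_{q'}}{|b|}\Big\}^m\le\min\Big\{\Big(\frac{2\psi_q\psi_{q'}}D\Big)^m,\ \frac{\psi_q^m}{H^2}\Big\}.
\end{equation}
We pay this cost in the first three of the following four cases.

\medskip
\noindent{\bf Case 1: $D\ge\delta$.} There are at most $(3D/\delta)^m$ vectors $\bk$. The total cost is at most $(6/\delta)^mM^2$.

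\medskip
From now on $D<\delta$. Then there is at most one $\bk$, and
\[
\|(b-a)\bta\|<\delta,\qquad|b|<\delta/\psi_q,\qquad H>H_0.
\]
We fix $q$ and sum over the pairs $(a,b)$, which determine $q'$.

\medskip
\noindent{\bf Case 2: $H\ge\delta/\psi_q$.} Here $H=|a|$. Some coordinate of $\bta$ is irrational, and its multiples are equidistributed on long intervals, uniformly in the starting point. Also $\delta/\psi_q\ge\delta\mu^{-1/m}$ is as large as we please. So for each $a$ there are $O(\delta^2/\psi_q)$ possible $b$. The cost is
\[
\ll\psi_q^m\,\frac{\delta^2}{\psi_q}\sum_{H\ge\delta/\psi_q}H^{-2}\ll\delta\psi_q^m.
\]

If $H<\delta/\psi_q$, then $D\le2H\psi_q<1/2$. We apply Lemma~\ref{l:dich} with $2H\psi_q$ in place of $\delta$, noting that $(b-a,\bk)\in\Lambda$.

\medskip
\noindent{\bf Case 3: $H<\delta/\psi_q$ and (i) holds.} Given $H$, the value of $b-a$ determines $(a,b)$ up to four choices. There are thus $O(H^2\psi_q)$ pairs $(a,b)$. By \eqref{eq:cost}, the cost is $\ll\sum_{H<\delta/\psi_q}\psi_q^{m+1}\le\delta\psi_q^m$.

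\medskip
\noindent{\bf Case 4: $H<\delta/\psi_q$ and (ii) holds.} By Lemma~\ref{l:cong}, one of the two points satisfies \eqref{eq:special}. It has already been discarded.

\medskip
The remaining balls are disjoint. The discarded mass is $O((H_0^{-1}+\delta+\mu\delta^{-m})M)$, which proves (b).\qed

\section{Completion of the proof: Case I}\label{s:Iend}

The following transference result uses only (E) and (S).

\begin{proposition}\label{p:transfer}
Let $\mathscr X$ be a separated system, and let $r(\be,X)\in[0,\infty)$ be given for $\be\in\mathcal P$ and $X\in\mathscr X$. Let $W(r)$ be the set of matrices lying in infinitely many of the slabs
\[
\{A:\|A\be-y\|<r(\be,X)\},\qquad\be\in\mathcal P,\quad y\in X\in\mathscr X,
\]
and let $E(r)=W(r)\setminus\bigcup_{0<c<1}W(cr)$. Suppose that $\cL(W(r))=0$. Then, for every gauge $f$, the measures $\cH^F(E(r))$ and $\cH^F(W(r))$ are both zero or both infinite, according as
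\[
\Sigma(f)=\sum_{\be,X}\#X\,|\be|^mf\big(r(\be,X)/|\be|\big)
\]
converges or diverges.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: the volume sum converges.} We claim that
\begin{equation}\label{eq:vol}
\sum_{\be,X}\#X\,r(\be,X)^m<\infty.
\end{equation}
Suppose not, and take $\mu\le2^{-m-2}$ as in (S) with $\ve=1/4$. Outside any finite set of pairs $(\be,X)$, choose finitely many pairs and shrink their radii so that the corresponding sum is $\mu$.

Let $p_\be$ be the measure of the union of the chosen slabs in direction $\be$. By (S), $\frac342^m\mu\le\sum p_\be\le2^m\mu\le\frac14$. By Lemma~\ref{l:fiber}(1), the union over all directions has measure at least $\sum p_\be-(\sum p_\be)^2\ge2^{m-1}\mu$. Hence $\cL(W(r))>0$, a contradiction.

After deleting finitely many pairs, we may assume that all radii are less than $1/2$. The convergence case now follows from Lemma~\ref{l:fiber}(2). Suppose from now on that $\Sigma(f)=\infty$. By \eqref{eq:vol}, $f(t)/t^m\to\infty$ as $t\to0$.

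\medskip
\noindent{\bf Step 2: the weights.} Let $f_k(t)=\min\{f(t),kt^m\}$. The sums $\Sigma(f_k)$ are finite and tend to infinity. Put $g_k=f_k/\Sigma(f_k)$. These gauges tend to zero pointwise. After permuting the columns and passing to a subsequence, we may assume that $g_k\le f$ and that the directions with $|e_n|=|\be|$ contribute at least $1/n$ to $\Sigma(g_k)=1$.

By \eqref{eq:vol} and the Borel--Cantelli lemma, almost every fiber meets only finitely many slabs with $e_n=0$. A non-empty slab with $e_n\ne0$ meets the fiber over $U$ in $|e_n|^m$ disjoint balls of radius $r(\be,X)/|e_n|$. Let $B_i=B(x_i,r_i)$, $i\in I$, be all these balls. The radii do not depend on $U$, and $\sum r_i^m<\infty$. Since $b^mg_k(r/b)$ is non-decreasing in $b$, we have $\sum g_k(r_i)\le1$.

For $|e_n|=|\be|$, the sets $\{z:U\hat\be+e_nz\in X\}$ become equidistributed as $(\be,X)\to\infty$. Indeed, the Fourier coefficient of the uniform measure on such a set at $\xi\ne\mathbf0$ vanishes unless $e_n\mid\xi$. This leaves finitely many $\be$, and for those (E) applies. Each fixed pair $(\be,X)$ has weight tending to zero. Hence, for every open $G$,
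\begin{equation}\label{eq:equi}
\liminf_k\sum_{x_i\in G}g_k(r_i)\ge\cL(G)/n.
\end{equation}

\medskip
\noindent{\bf Step 3: discarding balls.} For $l\in\N$, take $\mu=\mu_l\le6^{-m}/l$ as in (S) with $\ve=1/l$. Give $i$ the weight $g_k(r_i)$ and the enlarged radius $\rho_i=(\mu g_k(r_i))^{1/m}$. We discard three sets of indices.

$\bullet$ \emph{Balls that are not enlarged enough.} The indices with $\rho_i<2r_i$ have weight at most $\sum_i\min\{g_k(r_i),2^mr_i^m/\mu\}$. This tends to zero as $k\to\infty$, by dominated convergence.

$\bullet$ \emph{Overlaps in one direction.} The enlarged balls in direction $\be$ are the components of the preimages, under $z\mapsto U\hat\be+e_nz$, of balls centered on $\bigcup\mathscr X$. The radii $|e_n|\rho_i$ of the latter are constant on each $X$. Their mass is $\mu$ times the total weight in direction $\be$. Applying (S) in each direction, we discard weight at most $1/l$ in all. The remaining enlarged balls in any one direction are then disjoint.

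$\bullet$ \emph{Overlaps between directions.} Discard $i$ if $B(x_i,\rho_i)$ meets some $B(x_j,\rho_j)$ of another direction with $\rho_j\ge\rho_i$. In that case $B(x_i,\rho_i)\subset B(x_j,3\rho_j)$. The discarded weight is thus at most
\[
Z_{k,l}(U)=\frac1{2^m\mu}\sum_{i,j}\cL\big(B(x_i,\rho_i)\cap B(x_j,3\rho_j)\big),
\]
where the sum is over pairs with different directions. By Fubini's theorem and Lemma~\ref{l:fiber}(1),
\[
\int Z_{k,l}(U)\,dU\le\frac{2^m\mu\cdot6^m\mu}{2^m\mu}\le\frac1l.
\]
Two applications of Fatou's lemma give $\liminf_l\liminf_kZ_{k,l}(U)=0$ for almost every $U$.

\medskip
\noindent{\bf Step 4: conclusion.} Fix such a $U$ and let $\ve>0$. By Step 3, there are a fixed $l$ and infinitely many $k$ for which the discarded weight is at most $\ve$. For these $k$, let $\pi_k(i)=g_k(r_i)$ if $i$ is retained, and $\pi_k(i)=0$ otherwise.

Condition (1) of Proposition~\ref{p:crit} follows from \eqref{eq:equi}, with $\kappa=1/n$. Condition (2) follows from Lemma~\ref{l:load}. If $j$ is retained, then $\load^*_{\pi_k}(j)=0$ by disjointness. Applying Lemma~\ref{l:load} to the discarded $j$, we get
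\[
\sum_{j\notin I_0}\load^*_{\pi_k}(j)\le\frac{4^m}{\mu}\sum_{j\notin I_0}r_j^m+\ve\le2\ve
\]
for a large finite set $I_0$ that does not depend on $k$. Since $\ve$ is arbitrary, Proposition~\ref{p:crit} applies. Almost every fiber of the Borel set $E(r)$ therefore has infinite $\cH^f$-measure, and Lemma~\ref{l:fiber}(3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:DS}]
Apply Proposition~\ref{p:transfer} with $m=n=\ell=1$, giving the points of order $q$ the radius $\psi(q)/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}\textup{(I)}]
Since $W_{m,n}(\Psi,\bta)$ is null, $\Psi(\bq)\to0$. The positive suprema in \eqref{eq:radius} are therefore attained. Take the separated system attached to $\bta$ in Section~\ref{s:I}, with the radii \eqref{eq:radius}. Then $\Sigma(f)=\Sigma_f$.

Let $\mathcal R$ be the union of the countably many sets $\{A:A\be=y\}$, where $\be\in\mathcal P$ and $y\in\bigcup\mathscr X$. Each is a finite union of tori of dimension $m(n-1)$, so $\cH^F(\mathcal R)=0$. If $A\notin\mathcal R$, then for each $(\be,y)$ the inequality $\|A\be-y\|<\Psi(k\be)/|k|$ holds for only finitely many $k$. Conversely, each $\bq$ involves only finitely many pairs $(\be,y)$. Hence $W_{m,n}(c\Psi,\bta)$ and $W(cr)$ agree outside $\mathcal R$ for every $0<c\le1$. Now apply Proposition~\ref{p:transfer}.
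\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}: Case I]
Put $r_\bq=\Psi(\bq)/|\bq|$. For every $m$ and $\bta$, Lemma~\ref{l:fiber}(2) gives $\dim_HW_{m,n}(\Psi,\bta)\le m(n-1)+\sigma<mn$. By Theorem~\ref{t:main}(I), it suffices to show that $\Sigma_f=\infty$ for $f(t)=t^s$ with $0<s<\sigma$. This is immediate if $\bta\notin\Q^m$.

Suppose that $\bta$ has order $\ell$, and let $\bq=k\be$. Every $y\in X_{\ell|k|,\,\operatorname{sgn}(k)\ell\bta}$ satisfies $ky=\bta$. By \eqref{eq:card}, this set has $\gg_\ve|k|^{m-\ve}$ elements, and it arises from at most two values of $k$. Also $|\bq|r_\bq\ll1$, because $\sigma<m$. For $0<\ve<\sigma-s$, it follows that
\[
\Sigma_f\gg\sum_\bq|\bq|^{m-\ve}r_\bq^s\gg\sum_\bq|\bq|^mr_\bq^{s+\ve}=\infty.\qedhere
\]
\end{proof}

\section{Preliminaries for Case II: $m=1$ and $\theta$ irrational}\label{s:II}

Property (S) is not available here. To prove Theorem~\ref{t:dim}, we place the weights on a smaller set of resonant points. Fix $0<s<\sigma<s_1<1$, and keep the notation $r_\bq=\Psi(\bq)/|\bq|$. Since $\sum|\bq|r_\bq^{s_1}<\infty$, we have $\sum\Psi(\bq)<\infty$. After changing finitely many values, we may assume $\Psi<1/2$.

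\subsection{Maximal vectors}
Call $\bq$ \emph{maximal} if $r_\bq>0$ and
\begin{equation}\label{eq:max}
r_{b\bq}\le|b|^{-1/s_1}r_\bq\qquad\text{for all }b\in\Z\setminus\{0\}.
\end{equation}
If $r_\bq>0$, choose $k$ maximizing $|k\bq|r_{k\bq}^{s_1}$. Then $k\bq$ is maximal, and $|\bq|r_\bq^t\le|k\bq|r_{k\bq}^t$ for $0<t\le s_1$. By the divisor bound, a maximal vector $\bq$ is a multiple of only $O_\ve(r_\bq^{-\ve})$ vectors. So the series defining $\sigma$ has the same exponent of convergence when it is restricted to maximal vectors.

Put $c=\sigma/(4n+4)$. After permuting the coordinates, there is therefore a sequence of negative powers of two $r\to0$ along which
\[
\mathcal Q_r=\{\bq\text{ maximal}:r\le r_\bq<2r,\ |q_n|=|\bq|\ge r^{-2c}\}
\quad\text{satisfies}\quad\sum_{\bq\in\mathcal Q_r}|\bq|=r^{-\sigma+o(1)}.
\]
The lower bound on $|\bq|$ is harmless, since the smaller vectors contribute $O(r^{-\sigma/2})$. Below, $r$ is a sufficiently small member of this sequence.

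\subsection{Fiber resonant points}
Let $I$ be the set of pairs $i=(\bq,p)$ with $\Psi(\bq)>0$, $q_n\ne0$ and $p\in\Z/q_n\Z$. On the fiber over $U$, these index the intervals $B_i=B(x_i,r_i)$, where
\[
x_i=\frac{p+\theta-U\hat\bq}{q_n},\qquad r_i=\frac{\Psi(\bq)}{|q_n|}.
\]
For $\sigma<t\le1$, we have $\sum r_i^t\le\sum|\bq|r_\bq^t<\infty$.

Fix $\eta>0$ with $\sigma+10\eta<1$ and $11\eta\le c(1-s_1)$, and put
\[
\lambda=r^{\sigma+10\eta},\qquad\delta=r^{4\eta},\qquad H_1=\lfloor r^{-3\eta}\rfloor,\qquad(v,u)=(v_{H_1},u_{H_1}).
\]
The set $I'=\{i:r_i\ge r^{1+\eta}\}$ satisfies
\begin{equation}\label{eq:counts}
N:=\#I'\le r^{-\sigma-\eta},\qquad\sum_{j\notin I'}r_j\le r^{(1+\eta)(1-\sigma)-o(1)}.
\end{equation}
Call two distinct indices in $I'$ \emph{close} if their centers are at distance less than $\lambda$. Centers in $I'$ with the same $\bq$ are at distance at least $1/N>4\lambda$.

\subsection{Main proposition}

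\begin{proposition}\label{p:II}
For almost every $U$ and all small $r$, there is a set $Z\subset I'$ with $\#Z\le r^{-\sigma+\eta}$ and the following property. If $(\bq,p),(\bq',p')\in I'\setminus Z$ are close, then $\bq=a\mathbf w$ and $\bq'=b\mathbf w$ for some $\mathbf w\in\Z^n$ and coprime integers $a\ne b$ satisfying
\[
\|(b-a)\theta\|<\delta,\qquad a\mid vp+u,\qquad b\mid vp'+u.
\]
\end{proposition}

\section{Proof of Proposition \ref{p:II}}

If $i$ and $j$ are close, then $B(x_i,\lambda)\subset B(x_j,2\lambda)$. By Lemma~\ref{l:fiber}(1), the number of close pairs with non-parallel vectors has mean at most $4\lambda N^2\le4r^{-\sigma+8\eta}$ over $U$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $U$ this number is eventually at most $r^{-\sigma+2\eta}$. Put both indices of each such pair into $Z$.

For parallel vectors, write $\bq=a\mathbf w$ and $\bq'=b\mathbf w$ with $a\ne b$ coprime, and label them so that $H=|a|\ge|b|$. The difference of the centers is
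\[
\frac{(b-a)\theta-k}{abw_n},\qquad k=ap'-bp.
\]
Each $k$ comes from $|w_n|$ pairs of indices. For suitable representatives $p,p'$, closeness gives $|(b-a)\theta-k|<D:=\lambda|abw_n|$.

\medskip
\noindent{\bf Case 1: $D\ge\delta$.} The vectors $\bq,\bq'$ give at most $3D|w_n|/\delta=3\lambda|q_nq_n'|/\delta$ close pairs. The total is at most $3\lambda N^2/\delta\le3r^{-\sigma+4\eta}$. Put their indices into $Z$.

\medskip
\noindent{\bf Case 2: $D<\delta$ and $H>H_1$.} Fix $\bq$ and $a$, and apply Lemma~\ref{l:dich} to $H$ and $\delta$. Under (i), there are $O(H\delta)$ possible $b$, each giving at most $|q_n|/H$ close pairs. Under (ii), Lemma~\ref{l:cong} confines $p$ to one residue class modulo $H$, whatever $b$ is. In either case, only $O(|q_n|r^{3\eta})$ values of $p$ occur. Put these indices $(\bq,p)$ into $Z$.

There are at most $2d(q_n)=r^{-o(1)}$ choices of $a$. So in total we add at most $Nr^{3\eta-o(1)}\le r^{-\sigma+2\eta-o(1)}$ indices.

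\medskip
\noindent{\bf Case 3: $D<\delta$ and $H\le H_1$.} Apply Lemma~\ref{l:dich} to $H_1$ and $\delta$. Alternative (i) is impossible, because $0\in\Lambda$ and $H_1\delta\to0$. Thus $(b-a,k)\in\Z(v,u)$, and Lemma~\ref{l:cong} gives the required divisibilities.

\medskip
Altogether, $\#Z\le r^{-\sigma+\eta}$ for small $r$.\qed

\section{Completion of the proof: Case II}\label{s:IIend}

\begin{proof}[Proof of Theorem \ref{t:dim}: Case II]
The upper bound was proved in Section~\ref{s:Iend}. Fix $U$ as in Proposition~\ref{p:II}. By the Borel--Cantelli lemma, we may also assume that only finitely many $\bq$ with $q_n=0$ give solutions on this fiber.

Call $(\bq,p)$ a \emph{candidate} if $\bq\in\mathcal Q_r$ and $\gcd(vp+u,q_n)=1$. Since $\gcd(v,u)=1$, this excludes at most one class modulo each prime factor of $q_n$. Each $\bq\in\mathcal Q_r$ thus has at least $\varphi(|q_n|)$ candidates, and their total number is $N_0=r^{-\sigma+o(1)}$. By inclusion--exclusion, the centers of the candidates for a given $\bq$ have discrepancy
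\begin{equation}\label{eq:disc}
\ll d(q_n)/\varphi(|q_n|)\ll|q_n|^{-1/2}\le r^c.
\end{equation}

If a candidate outside $Z$ is close to an index outside $Z$, then $a=\pm1$ in Proposition~\ref{p:II}. In particular, no two candidates outside $Z$ are close, since this would give $\|2\theta\|<\delta$. Discard the candidates that belong to $Z$ or are close to a member of $Z$. There are at most $3\#Z=o(N_0)$ of them. Let $\pi=\pi_r$ equal $1/N_0$ on the retained candidates and $0$ elsewhere.

We check the conditions of Proposition~\ref{p:crit} for $f(t)=t^s$. Condition (1) holds with $\kappa=1$, by \eqref{eq:disc}.

Let $\lambda/2\le t\le1$. A retained interval meeting $B(x,t)$ has its center in $B(x,2t)$. Using \eqref{eq:disc} and the $\lambda$-separation, we get
\begin{equation}\label{eq:large}
\load_\pi(B(x,t))\ll\min\{t+r^c,\ tr^{-11\eta}\}\ll t^{s_1}.
\end{equation}
For the last step, use the first term when $t\ge r^c$ and the second when $t<r^c$. If $t<\lambda/2$, at most two retained intervals meet $B(x,t)$, so
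\begin{equation}\label{eq:small}
\load_\pi(B(x,t))\le2N_0^{-1}\min\{1,t/r\}\le t^s.
\end{equation}
These two bounds give condition (2).

For condition (3), we split the indices $j$ into three classes.
\begin{itemize}
\item By \eqref{eq:large}, those with $r_j\ge\lambda/2$ contribute $O(\sum_{j\notin I_0}r_j^{s_1})$. This is small when $I_0$ is large.
\item By \eqref{eq:counts} and \eqref{eq:small}, those outside $I'$ contribute at most $r^{\eta(1-\sigma)-o(1)}$.
\item Let $j\in I'$ with $r_j<\lambda/2$, and suppose that $B_j$ meets a retained $B_i$, where $i=(\bq,p)\ne j$. Then $j$ is close to $i$, so $j\notin Z$. Its vector is therefore $b\bq$ for an integer $b\ne0,1$ with $\|(b-1)\theta\|<\delta$. Given $i$, there is at most one $j$ for each $b$. By \eqref{eq:max}, this class contributes at most
\[
\sum_{\substack{b\ne0,1\\\|(b-1)\theta\|<\delta}}|b|^{-1/s_1}.
\]
This tends to zero with $\delta$, since $s_1<1$ and $\theta$ is irrational.
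\end{itemize}
Hence almost every fiber of $\Exact_{1,n}(\Psi,\theta)$ has infinite $\cH^s$-measure. Apply Lemma~\ref{l:fiber}(3) and let $s\to\sigma$.
\end{proof}

We turn to the counterexample. As in the example of Duffin and Schaeffer \cite{DS}, the denominators are divisors of a product of many primes. For inhomogeneous examples of that type built from primes in Bohr sets, see Hesseling and Ram\'irez \cite{HR}. Here we arrange for the intervals to cover one another's shells.

\begin{proof}[Proof of Theorem \ref{t:main}\textup{(II)}]
First let $n=1$. For $k\ge3$, divide $J_k=[\frac14,\frac14+2^{-k}]$ into $2^{k+1}$ intervals $J_{k,t}$ of length $4^{-k}/2$. By Vinogradov's theorem \cite{Vi}, the fractional parts $\{p\theta\}$ are equidistributed as $p$ runs over the primes. We can therefore choose pairwise disjoint finite sets of primes $P_{k,t}$ with
\[
\{p\theta\}\in J_{k,t}\quad(p\in P_{k,t}),\qquad2k\le\sum_{p\in P_{k,t}}\frac1p\le2k+1.
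\]
Let $N_k$ be the product of all the primes used at stage $k$. We may arrange that $N_{k+1}\ge2^kN_k$. Define $\Psi(\pm N_k/p)=4^{-k}/p$ for these primes, and $\Psi=0$ elsewhere. Then $\sum\Psi\ll\sum k2^{-k}<\infty$. For $q=N_k/p$,
\begin{equation}\label{eq:ex}
\|qx-\theta\|<c\Psi(q)\iff\operatorname{dist}(N_kx,\ p\theta+p\Z)<c4^{-k}.
\end{equation}

Call $j\bmod N_k$ \emph{saturated} if, for every $t$, some $p\in P_{k,t}$ satisfies $j\equiv\lfloor p\theta\rfloor\pmod p$. By the Chinese remainder theorem, the proportion of unsaturated classes is at most $\ve_k=2^{k+1}e^{-2k}$. Let $S_k$ be the union of the intervals $(j+J_k)/N_k$ over the saturated $j$. By \eqref{eq:ex}, every point of $S_k$ satisfies $\|qx-\theta\|<\frac23\Psi(q)$ for some $q$ of stage $k$.

Also by \eqref{eq:ex}, if $x$ has a solution with a positive denominator of stage $k$, then $N_kx$ is within $4^{-k}$ of $J_k+\Z$. The set $Y_k$ of such points outside $S_k$ is thus covered by $2N_k$ intervals of length $4^{-k}/N_k$ and at most $\ve_kN_k$ intervals of length $2^{-k}/N_k$. An exact point lies in only finitely many of the sets $\pm S_k$. Therefore
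\[
\Exact_{1,1}(\Psi,\theta)\subset\limsup\,(Y_k\cup-Y_k),\qquad W_{1,1}(\Psi,\theta)\supset\limsup S_k.
\]

Define
\[
f(t)=\begin{cases}2^kt,&4^{-k}/N_k\le t\le2^{-k}/N_k,\\
\min\{2^{k+1}t,\ 2^{-k}/N_k\},&2^{-k-1}/N_{k+1}\le t\le4^{-k}/N_k,\end{cases}
\]
with $f(0)=0$ and $f(t)=8t$ for $t\ge2^{-3}/N_3$. This is a gauge, and $f(t)/t\to\infty$ as $t\to0$. The $f$-sum of our cover of $Y_k$ is at most $2^{1-k}+\ve_k$, which is summable. So the exact set is $\cH^f$-null.

The intervals of $S_k$ have radius $t_k=2^{-k-1}/N_k$, and $f(t_k)=1/(2N_k)$. The concentric intervals of radius $f(t_k)$ cover a set of measure at least $1-\ve_k$, so their limsup has full measure. The mass transference principle \cite[Theorem 2]{BV1} gives $\cH^f(\limsup S_k)=\cH^f(\T)=\infty$.

For $n\ge2$, place the same function on the vectors $(0,\dots,0,q)$. Both sets become products with $\T^{n-1}$. The covers above show that the exact set is $\cH^F$-null, and Lemma~\ref{l:fiber}(3) shows that $W_{1,n}(\Psi,\theta)$ has infinite $\cH^F$-measure.
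\end{proof}

\begin{proof}[Proof of Corollary \ref{c:app}]
In (1) we have $\sigma=(1+\nu)/(1+\tau)$, and Theorem~\ref{t:dim} applies.

In (2), the upper bound holds for $W^\times(\psi)$ itself, by Hussain and Simmons \cite{HS}. For the lower bound, fix $(x_2,\dots,x_m)$ outside a null set and put
\[
\Psi(q)=\psi(q)\prod_{i\ge2}\|qx_i-\theta_i\|^{-1}\quad(q>0),\qquad\Psi(q)=0\quad(q<0).
\]
The corresponding fiber of our set is $\Exact_{1,1}(\Psi,\theta_1)$. For $q>0$ we have $\Psi(q)\ge\psi(q)$, and for $s<1$ the mean of $\Psi(q)^s$ over $(x_2,\dots,x_m)$ is $O_s(\psi(q)^s)$. Hence $\sigma=2/(1+\tau_\psi)$ on almost every fiber. Theorem~\ref{t:dim} and Lemma~\ref{l:fiber}(3) complete the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHR} D. Allen, M. Hauke-Treuer and F. A. Ram\'irez, \emph{The inhomogeneous Khintchine theorem in dimension two}, arXiv:2605.19582.
\bibitem{BF} P. Bandi and R. Fregoli, \emph{On the Hausdorff dimension of weighted exactly approximable vectors}, arXiv:2601.12121.
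\bibitem{BGN} P. Bandi, A. Ghosh and D. Nandi, \emph{Exact approximation order and well-distributed sets}, Adv. Math. 414 (2023).
\bibitem{BS} P. Bandi and N. de Saxc\'e, \emph{Hausdorff dimension and exact approximation order in $\R^n$}, Ann. Sci. \'Ec. Norm. Sup\'er. 58 (2025), 831--853.
\bibitem{BHV} V. Beresnevich, M. Hauke and S. Velani, \emph{Borel--Cantelli, zero-one laws and inhomogeneous Duffin--Schaeffer}, arXiv:2406.19198.
\bibitem{BV1} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006), 971--992.
\bibitem{BV2} V. Beresnevich and S. Velani, \emph{Schmidt's theorem, Hausdorff measures, and slicing}, Int. Math. Res. Not. (2006), Art. ID 48794.
\bibitem{BV3} V. Beresnevich and S. Velani, \emph{A note on zero-one laws in metrical Diophantine approximation}, Acta Arith. 133 (2008), 363--374.
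\bibitem{BoF} I. Borosh and A. S. Fraenkel, \emph{A generalization of Jarn\'ik's theorem on Diophantine approximations}, Indag. Math. 34 (1972), 193--201.
\bibitem{Bu} Y. Bugeaud, \emph{Sets of exact approximation order by rational numbers}, Math. Ann. 327 (2003), 171--190.
\bibitem{BM} Y. Bugeaud and C. G. Moreira, \emph{Sets of exact approximation order by rational numbers III}, Acta Arith. 146 (2011), 177--193.
\bibitem{CT} S. Chow and N. Technau, \emph{Littlewood and Duffin--Schaeffer-type problems in Diophantine approximation}, Mem. Amer. Math. Soc. 296 (2024).
\bibitem{DS} R. J. Duffin and A. C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8 (1941), 243--255.
\bibitem{HVW} M. Hauke-Treuer, S. Vazquez and A. Walker, \emph{Proving the Duffin--Schaeffer conjecture without GCD graphs}, arXiv:2404.15123.
\bibitem{HLW} Y. He, B. Li and B. Wang, \emph{Hausdorff dimension for exactly approximable matrices}, arXiv:2610.03442.
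\bibitem{HLW2} Y. He, B. Li and B. Wang, \emph{Fourier dimension for exactly approximable matrices}, arXiv:2610.23680.
\bibitem{HL} Y. He and L. Liao, \emph{Counterexamples to the inhomogeneous Duffin--Schaeffer conjecture for a residual set of shifts}, arXiv:2609.30870.
\bibitem{HR} S. M. Hesseling and F. A. Ram\'irez, \emph{Duffin--Schaeffer examples, real residue systems, and Bohr-set primes}, arXiv:2602.23511.
\bibitem{HS} M. Hussain and D. Simmons, \emph{The Hausdorff measure version of Gallagher's theorem -- closing the gap and beyond}, J. Number Theory 186 (2018), 211--225.
\bibitem{Ja} V. Jarn\'ik, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. 33 (1931), 505--543.
\bibitem{Ko} D. Koukoulopoulos, \emph{The distribution of prime numbers}, Grad. Stud. Math. 203, Amer. Math. Soc., 2019.
\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. 192 (2020), 251--307.
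\bibitem{KMY} D. Koukoulopoulos, J. Maynard and D. Yang, \emph{An almost sharp quantitative version of the Duffin--Schaeffer conjecture}, arXiv:2404.14628.
\bibitem{PV} A. D. Pollington and R. C. Vaughan, \emph{The $k$-dimensional Duffin and Schaeffer conjecture}, Mathematika 37 (1990), 190--200.
\bibitem{Ra} F. A. Ram\'irez, \emph{The Duffin--Schaeffer conjecture for systems of linear forms}, arXiv:2211.09996.
\bibitem{Ry} B. P. Rynne, \emph{The Hausdorff dimension of sets arising from Diophantine approximation with a general error function}, J. Number Theory 71 (1998), 166--171.
\bibitem{Sch} W. M. Schmidt, \emph{Metrical theorems on fractional parts of sequences}, Trans. Amer. Math. Soc. 110 (1964), 493--518.
\bibitem{TTWW} B. Tan, C. Tian, B. Wang and J. Wu, \emph{Hausdorff measures of sets in exact Diophantine approximation}, arXiv:2511.02492.
\bibitem{Vi} I. M. Vinogradov, \emph{The method of trigonometrical sums in the theory of numbers}, Interscience, 1954.
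\bibitem{Yu} H. Yu, \emph{A Fourier-analytic approach to inhomogeneous Diophantine approximation}, Acta Arith. 190 (2019), 263--292.
\end{thebibliography}
\end{document}
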